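# The Merino–Welsh conjecture holds for simple 3-edge-connected graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\tau$, $\alpha$ and $\alpha^*$ count the spanning trees, acyclic orientations and totally cyclic orientations of a graph. Noble and Royle proved the multiplicative Merino–Welsh inequality $\alpha\alpha^*\ge\tau^2$ for loopless bridgeless series–parallel graphs. We prove it for every loopless bridgeless graph with no series or parallel class of size exactly two, and in particular for every simple 3-connected graph. We also strengthen the series–parallel theorem by a factor exponential in the number of edges. No computer verification is needed.

## 1. Introduction

Graphs may have parallel edges. For a graph or matroid with Tutte polynomial $T$, put $\tau=T(1,1)$, $\alpha=T(2,0)$ and $\alpha^*=T(0,2)$. Merino and Welsh [12] conjectured that $\max\{\alpha,\alpha^*\}\ge\tau$ for every loopless bridgeless graph. Conde and Merino [5] proposed the stronger multiplicative form
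$$\alpha(G)\,\alpha^*(G)\ge\tau(G)^2. \tag{MW}$$

**Previous results.** Inequality (MW) is known for the following loopless bridgeless graphs:

- series–parallel graphs, by the computer-assisted proof of Noble and Royle [13];
- graphs of pathwidth at most 3 (Ok [14], as reported in [17]);
- simple chordal graphs (Xu, Dong and Xu [18]);
- connected graphs with $n$ vertices and $m$ edges, where $m\le1.21(n-1)$ or $m\ge5.62(n-1)$ (Váli [17]).

Chen and Xie [3] treat joins. The original conjecture is also known for subcubic graphs and planar triangulations (Thomassen [16]). It holds when $m\le1.64(n-1)$ or $m\ge2.55(n-1)$ [17], which improves the density bounds of [10, 14, 16].

For matroids the conjecture is false [1]. Following Jackson [9] and Csikvári [6], Liu [11] showed that the least $c$ for which $T(c,0)T(0,c)\ge\tau^2$ holds for all loopless coloopless matroids is $2.226\ldots$; see also [4].

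**New results.** Two edges are in series if they form a minimal edge cut. Let $\nu(G)$ be the number of parallel classes of size exactly two plus the number of series classes of size exactly two. Define $\nu$ in the same way for matroids.

**Theorem A.** *Every loopless bridgeless graph $G$ satisfies*
$$\alpha(G)\,\alpha^*(G)\ge(8/9)^{\nu(G)}\,\tau(G)^2 .$$
*In particular, (MW) holds for every simple 3-edge-connected graph, and hence for every simple 3-connected graph.*

**Theorem B.** *If $G$ is a connected loopless series–parallel graph with no cut vertex and $m\ge3$ edges, then*
$$\alpha(G)\,\alpha^*(G)\ge\tfrac65\,(1.01)^{m-4}\,\tau(G)^2 .$$

The three parameters are multiplicative over blocks, and the digon satisfies (MW) with equality. We therefore obtain the following extension of the Noble–Royle theorem.

**Corollary C.** *Inequality (MW) holds for every loopless bridgeless graph each of whose blocks is series–parallel or has no series or parallel class of size exactly two.*

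Theorem A has no restriction on density or width. For example, it covers all graphs of 3-polytopes and all simple 3-edge-connected 4-regular graphs. We do not settle the conjecture for all graphs with $\nu>0$.

**Method.** As in [9, 13], we apply deletion–contraction and Cauchy–Schwarz to a minimal counterexample. As in [4, 11], we use broken circuits to compare a deletion with a contraction. There are two new steps. First, sharper comparisons show that the edges of a minimal counterexample are partitioned by its triangles and 3-edge cuts. Second, we show that a random broken-circuit-free forest of such a graph would have too many edges. This averaging is in the spirit of the face-counting bounds of [8].

We use standard matroid terminology [15]. A *triangle* is a 3-element circuit and a *triad* is a 3-element cocircuit. In a binary matroid, a circuit and a cocircuit meet in an even number of elements; we call this *orthogonality*.

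## 2. Broken circuits

Order the ground set $E$ of a matroid $M$. A set $S$ is *NBC* if no $g\in E$ lies in the closure of $\{s\in S:s>g\}$. NBC sets are independent and are closed under taking subsets. By Whitney's broken-circuit theorem there are exactly $\alpha(M)$ of them, for any order [2].

Two facts are immediate from the definition. First, suppose $N$ is an initial segment of $E$. Then $S$ is NBC exactly when $J=S-N$ is NBC in $M\backslash N$ and $S\cap N$ is NBC in $(M/J)|N$. Thus
$$\alpha(M)=\sum_{J\text{ NBC in }M\backslash N}\alpha\big((M/J)|N\big). \tag{1}$$
Second, every NBC set of $M/e$ is NBC in $M\backslash e$. With duality, this gives
$$\alpha(M/e)\le\alpha(M\backslash e),\qquad \alpha^*(M\backslash e)\le\alpha^*(M/e). \tag{2}$$

**Lemma 1.** *If a non-loop $e$ lies in a circuit $C$ with $|C|\le d$, then $\alpha(M/e)\le(1-2^{2-d})\,\alpha(M\backslash e)$.*

*Proof.* Apply (1) to $M/e$ and $M\backslash e$ with $N=C-e$. Let $J$ give a nonzero term for $M/e$. Then $J$ also indexes a term for $M\backslash e$, and $e\notin\operatorname{cl}(J)$.

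Put $L=(M/J)|N$ and $L'=(M/J/e)|N$. Every NBC set of $L'$ is NBC in $L$. Also $L$ is loopless, so it has an NBC basis, and $r(L)=r(L')+1$. Hence $\alpha(L')<\alpha(L)$.

Both numbers are even, since adding or removing the first element preserves the NBC property. So $\alpha(L')\le\alpha(L)-2$. As $\alpha(L)\le2^{d-1}$, the inequality holds term by term. ∎

**Lemma 2.** *Let $B\subseteq E$ and let $f$ be nondecreasing. The sum of $f(|S\cap B|)$ over all NBC sets $S$ does not increase when the elements of $B$ are moved to the end of the order.*

*Proof.* It suffices to transpose consecutive elements $a<b$ with $a\in B$ and $b\notin B$. Fix the part $J$ of $S$ that comes after both. Unless $a$ and $b$ are parallel in $M/J$, the NBC sets with this final part are unchanged.

If they are parallel, the possibilities for $S\cap\{a,b\}$ change from $\emptyset,\{a\}$ to $\emptyset,\{b\}$. The conditions on earlier elements are unaffected, because $\operatorname{cl}(J+a)=\operatorname{cl}(J+b)$. This gives a bijection that does not increase $|S\cap B|$. ∎

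**Lemma 3.** *Let $M$ be a loopless regular matroid. Let $e$ lie in no parallel pair, and let $T_i=\{e,f_i,g_i\}$, $1\le i\le j$, be triangles spanning distinct lines, where $j\ge1$. Then:*

(a) *$\alpha(M\backslash e)\ge(j+1)\,\alpha(M/e)$ if $j\le3$;*

(b) *$\alpha(M\backslash e)\ge j\,\alpha(M/e)+3\,\alpha(M/T_j)$ if $j\in\{2,3\}$;*

(c) *$\tau(M/e)\le(2/j)\,\tau(M\backslash e)$.*

*Proof.* For $j=1$, part (a) is Lemma 1. Let $j\in\{2,3\}$ and $N=\bigcup_i\{f_i,g_i\}$. In a binary representation of $M/e$, the elements $f_i$ and $g_i$ have a common vector $d_i$. These vectors are distinct and nonzero. Let $U$ be their span.

For a subspace $V\subseteq U$, let $n(V)$ count the NBC sets $J$ of $(M/e)\backslash N$ with $\operatorname{span}(J)\cap U=V$. We claim that
$$n(V)\le n(0)\ \text{ if }\dim V=1,\qquad n(V)\le2n(0)\ \text{ if }\dim V=2. \tag{3}$$

Fix $0\ne v\in V$. Each $J$ counted by $n(V)$ has a unique subset with sum $v$. Remove the least element of that subset from $J$. The result is counted by $n(V')$ for some hyperplane $V'$ of $V$ avoiding $v$.

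This map is injective. Suppose $J'+g$ and $J'+g'$ both map to $J'$, with $g<g'$. Adding the two expressions for $v$ shows that $g$ is spanned by the elements of $J'+g'$ greater than $g$. This contradicts the NBC property, and (3) follows.

For $J$ as above, put
$$A=\alpha\big((M/J)|N\big),\quad A'=\alpha\big((M/e/J)|N\big),\quad A''=\alpha\big((M/T_j/J)|(N-T_j)\big).$$
Sum over those $J$ for which $V$ contains no $d_i$. By (1), and because an NBC set of a contraction is NBC in the corresponding deletion,
$$\alpha(M\backslash e)\ge\sum A,\qquad \alpha(M/e)=\sum A',\qquad \alpha(M/T_j)\le\sum A''.$$

The images of the $d_i$ in $U/V$ form one point, two points, three independent points, or three collinear points. Correspondingly, $(M/J)|N$ simplifies to the cycle matroid of a two-edge path, $C_4$, $K_{2,3}$ or $K_4$. This gives the following complete list.

| case | $V$ | $(A,A',A'')$ | $A-(j+1)A'$ | $A-jA'-3A''$ |
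|---|---|---|---|---|
| $j=2$ | $0$ | $(14,4,2)$ | $2$ | $0$ |
| | $\langle d_1+d_2\rangle$ | $(4,2,0)$ | $-2$ | $0$ |
| $j=3$, $\dim U=2$ | $0$ | $(24,6,2)$ | $0$ | $0$ |
| $j=3$, $\dim U=3$ | $0$ | $(46,8,4)$ | $14$ | $10$ |
| | $\langle d_1+d_2\rangle$ | $(14,4,2)$ | $-2$ | $-4$ |
| | $\langle d_1+d_3\rangle$ or $\langle d_2+d_3\rangle$ | $(14,4,0)$ | $-2$ | $2$ |
| | $\langle d_1+d_2+d_3\rangle$ | $(24,6,2)$ | $0$ | $0$ |
| | $\langle d_1+d_2,\,d_1+d_3\rangle$ | $(4,2,0)$ | $-4$ | $-2$ |

By (3), in each case both of the last two columns have nonnegative sum when weighted by $n(V)$. This proves (a) and (b).

Part (c) is Thomson's principle [7]. Let $P$ be the orthogonal projection onto the kernel of a totally unimodular representation of $M$. By Cauchy–Binet, $P_{ee}=\tau(M\backslash e)/\tau(M)$. Averaging the signed vectors of the $j$ triangles gives a kernel vector $z$ with $z_e=1$ and $\|z\|^2=1+2/j$. By Cauchy–Schwarz, $1\le P_{ee}\|z\|^2$, which is (c). ∎

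## 3. A minimal counterexample

Put $w=9/8$. Call a matroid *admissible* if it is loopless, coloopless, and graphic or cographic. Suppose Theorem A fails. In Sections 3–5, $M$ is an admissible matroid with fewest elements such that
$$\tau(M)^2>w^{\nu(M)}\alpha(M)\alpha^*(M).$$
Then $M$ is connected, and $M^*$ is also a minimal counterexample.

For $k\ge2$, the matroid $U_{1,k}$ has $(\tau,\alpha,\alpha^*)=(k,2,2^k-2)$. It therefore satisfies
$$\tau^2\le w^{\nu-1}\alpha\alpha^*. \tag{4}$$
In particular, neither $M$ nor $M^*$ has rank one.

### 3.1 Removing a parallel class

Let $L$ be admissible with $|E(L)|\le|E(M)|$. Call a parallel class $K$ of $L$, of size $k\ge1$, *safe* if every cocircuit has at least two elements outside $K$.

Fix a safe class $K$. Then $L_c=L/K$ and $L_d=L\backslash K$ are admissible, and
$$\tau(L)=k\tau(L_c)+\tau(L_d),\quad \alpha(L)=\alpha(L_c)+\alpha(L_d),\quad \alpha^*(L)=(2^k-1)\alpha^*(L_c)+\alpha^*(L_d).$$

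Let $j$ count the two-element parallel classes of $L_c$ that are not parallel classes of $L$. Let $l$ count the two-element series classes of $L_d$ that are not series classes of $L$. Put $\nu'=\nu(L)-1$ if $k=2$, and $\nu'=\nu(L)$ otherwise. The series classes of $L_c$ and the parallel classes of $L_d$ are classes of $L$. Hence
$$\nu(L_c)\le\nu'+j,\qquad \nu(L_d)\le\nu'+l.$$

Fix $e\in K$. In $L\backslash(K-e)$, the $j$ pairs form triangles with $e$, and the $l$ pairs form triads with $e$. Lemma 3 applies to this matroid and to its dual. By orthogonality, each of the $j$ disjoint pairs meets each of the $l$ disjoint pairs. So
$$jl\ge1\ \Longrightarrow\ j,l\le2. \tag{5}$$

Put $Z=\big(w^{\nu'}\alpha(L_d)\alpha^*(L_c)\big)^{1/2}$ and
$$x=\frac{\alpha(L_c)}{\alpha(L_d)},\qquad y=\frac{\alpha^*(L_d)}{\alpha^*(L_c)},\qquad p=\frac{\tau(L_c)}Z,\qquad q=\frac{\tau(L_d)}Z .$$
Minimality of $M$, (2) and Lemma 3 give
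$$p^2\le w^jx,\quad q^2\le w^ly,\quad x\le\frac1{1+\min(j,3)},\quad y\le\frac1{1+\min(l,3)},\quad jp\le2q,\quad lq\le2p. \tag{6}$$
Define the *cost* of $K$ by
$$C=\frac{\tau(L)^2}{w^{\nu'}\alpha(L)\alpha^*(L)}=\frac{(kp+q)^2}{(1+x)(2^k-1+y)}.$$
When $L=M$, every safe class has $C>1$, and $C>w$ if $k=2$.

For $k=1$ we will repeatedly use the following estimate. Suppose $p^2\le\lambda x$, $q^2\le\mu y$, $x\le x_0$ and $y\le y_0$, where $\lambda,\mu\ge1$ and $\lambda x_0,\mu y_0\le1$. Then
$$C\le\Phi:=\frac{(\sqrt{\lambda x_0}+\sqrt{\mu y_0})^2}{(1+x_0)(1+y_0)}. \tag{7}$$
Indeed, the corresponding function of $(x,y)$ is nondecreasing in $x$ when $\lambda\ge\mu xy$, and in $y$ when $\mu\ge\lambda xy$. We record seven values.

| row | $(\lambda,x_0)$ | $(\mu,y_0)$ | $\Phi$ |
|---|---|---|---|
| 1 | $(1,1)$ | $(1,1)$ | $1$ |
| 2 | $(w,1/2)$ | $(w,1/2)$ | $1$ |
| 3 | $(w^2,1/3)$ | $(w,1/2)$ | $<0.98$ |
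| 4 | $(w^2,1/3)$ | $(w^2,1/3)$ | $<0.95$ |
| 5 | $(1,1)$ | $(w,1/3)$ | $<0.98$ |
| 6 | $(1,1)$ | $(w^2,1/4)$ | $<0.98$ |
| 7 | $(w,1/2)$ | $(1,3/4)$ | $<0.995$ |

**Lemma 4.** *Let $K$ be a safe class of $L$.*

(a) *If $k\ge3$, then $C\le1$.*

(b) *If $k=2$, then $C\le\max\{\frac{25}{24},\frac78+\frac u2\}\le w$, where $u=\alpha(L/K)/\alpha(L)\le\frac12$.*

(c) *If $k=1$, then $C\le1$ whenever $j=l=0$, or $jl\ge1$, or $\max(j,l)\ge4$.*

*Proof.* If $j\ge5$, then $l=0$ by (5), and
$$(kp+q)^2\le(1+0.4k)^2y\le2^ky\le2^k-1+y.$$
If $l\ge5$, then $j=0$, and
$$(kp+q)^2\le(k+0.4)^2x\le2(2^k-1)x\le(2^k-1)(1+x).$$
In both cases $C\le1$. So assume $j,l\le4$.

Let $k\ge2$. From (6) we get $p^2\le(1+3x)/4\le1$ and $q^2\le(1+3y)/4\le1$. With $c=3\cdot2^{k-2}-1\ge k$, the second bound gives $2^k-1+y\ge\frac43(c+q^2)$. The function $(kp+q)^2/(c+q^2)$ is nondecreasing for $q\in[0,1]$. Hence
$$C\le\frac{(kp+1)^2}{2^k(1+x)}. \tag{8}$$

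For $k\ge3$,
$$(kp+1)^2\le(k+1)\Big(1+\frac{k(1+3x)}4\Big)\le2^k(1+x).$$
The last inequality is linear in $x$ and holds at $x=0$ and $x=1$. This proves (a).

Let $k=2$, and note that $u=x/(1+x)$. If $j=0$, then
$$\frac{(2p+1)^2}4\le\frac{3+6x}4\le\frac{7+11x}8=(1+x)\Big(\frac78+\frac u2\Big).$$
If $1\le j\le4$, then (8) gives $C\le(2\sqrt{w^jx}+1)^2/(4+4x)$, which increases with $x$ on $[0,1]$. At the largest $x$ allowed by (6), this equals $25/24$ for $j=1$ and is below $1.03$ for $j=2,3,4$. This proves (b).

For $k=1$, the inequalities (6) are symmetric under $(j,x,p)\leftrightarrow(l,y,q)$. The cases $j=l=0$ and $jl\ge1$ follow from (5) and rows 1–4. If $j=4$ and $l=0$, then $x\ge p^2/2$, $q^2\le y\le1$ and $2p\le q$. Therefore
$$(1+x)(1+y)-(p+q)^2\ge1-2pq-\tfrac12p^2(1-q^2)\ge(1-q^2)(1-\tfrac12p^2)\ge0.\qquad∎$$

### 3.2 The structure of $M$

**Lemma 5.** *$M$ is simple and cosimple. In particular, $\nu(M)=0$.*

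*Proof.* By duality, suppose $M$ has a parallel class $K$ of size $k\ge2$. By Lemma 4, $K$ is not safe. Every cocircuit meeting $K$ contains $K$. Also $K$ is not itself a cocircuit, since $M$ is connected and $K\ne E$. So the set
$$F=\{f\notin K:K+f\text{ is a cocircuit}\}$$
is nonempty. It is the set of coloops of $M\backslash K$. Taking symmetric differences of cocircuits shows that $F$ is a series class of $M$.

Suppose $h=|F|\ge2$. By Lemma 4, $F$ is not safe in $M^*$, so some circuit of $M$ has at most one element outside $F$. By orthogonality, this circuit is $F+e$ with $e\in K$. Then $r(K\cup F)=h$ and $r(E-K-F)=r(M)-h$, so connectivity gives $E=K\cup F$. Thus $M$ is a cycle of length $h+1$ with one edge replaced by $k$ parallel edges. But then
$$\alpha\alpha^*=(2^{h+1}-2)(2^{k+1}-2)\ge(h^2+1)(k^2+1)\ge(hk+1)^2=\tau^2,$$
a contradiction.

Hence $F=\{f\}$. The element $f$ is in no series pair, and by orthogonality it is in no parallel pair. So $\{f\}$ is a safe class, and we use the notation of §3.1 for it. Every triangle containing $f$ meets $K$, so $j=0$.

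Moreover, $M\backslash f$ has $M|K\cong U_{1,k}$ as a component. Applying (4) to that component improves the bound on $q$ to $q^2\le w^{l-1}y$. Now $C\le1$ follows from row 1 if $l\le1$, from rows 5 and 6 if $l=2,3$, and from Lemma 4(c) if $l\ge4$. This is a contradiction. ∎

**Lemma 6.** *The triangles and triads of $M$ together partition $E$. Every cocircuit meeting a triangle has at least five elements, and so does every circuit meeting a triad.*

*Proof.* Every singleton $\{e\}$ is now safe. Since $M$ is binary, $j$ and $l$ are the numbers of triangles and triads containing $e$. By Lemma 4(c), exactly one of them is nonzero, and it is at most 3. In particular, no triangle meets a triad.

Suppose $j\in\{2,3\}$, and let $T_j$ be one of the triangles containing $e$. The matroid $M/e$ is cosimple, and $\nu(M/e)=j$. Its parallel class $T_j-e$ is safe, because no triad meets $T_j$. Put
$$t=\max\Big\{1,\ \frac{3\alpha(M/T_j)}{\alpha(M/e)}\Big\}\in\big[1,\tfrac32\big].$$
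Lemma 4(b), applied to $M/e$, shows that the parameters of $\{e\}$ in $M$ satisfy
$$p^2\le\lambda x,\qquad\text{where }\lambda=w^{j-1}\big(\tfrac78+\tfrac t6\big).$$
Lemma 3(a) and (b) give $x\le1/(j+t)$. By (7) with $\mu=y_0=1$,
$$C\le\frac{(\sqrt\lambda+\sqrt{j+t})^2}{2(j+t+1)}.$$
For any $c>0$, the numerator is at most $(1+1/c)\lambda+(1+c)(j+t)$.

- For $j=2$ and $c=3/5$, this equals $5.825+2.1t\le6+2t$.
- For $j=3$ and $c=9/16$, it is at most $7.77+2.15t\le8+2t$.

So $C\le1$, a contradiction. By duality, $j+l=1$ for every $e$, which is the first assertion.

If an element of a triangle lay in a 4-element cocircuit, the dual of Lemma 1 would give $y\le3/4$. Row 7 would then give $C\le1$. This and duality prove the second assertion. ∎

## 4. Removing a triangle

Everything in this section applies to both $M$ and $M^*$. Let $B=\{e_1,e_2,e_3\}$ be a triangle of $M$, and put
$$M_0=M\backslash B,\qquad M_i=M/e_i\backslash(B-e_i)\quad(i=1,2,3),\qquad M_4=M/B.$$

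*All five minors are simple and cosimple.* Their cocircuits have the form $D-B$ with $D$ a cocircuit of $M$. Such a set has at least three elements, by Lemmas 5 and 6 and orthogonality. Their circuits have the form $D-B$ with $D\ne B$ a circuit of $M$. If $|D-B|\le2$, then $D$ or $D\triangle B$ would be a second triangle meeting $B$.

Write $a_i=\alpha(M_i)$ and $b_i=\alpha^*(M_i)$. By minimality, $\tau(M_i)\le\sqrt{a_ib_i}$. By (2),
$$a_4\le a_i\le a_0,\qquad b_0\le b_i\le b_4\qquad(i=1,2,3).$$
Since $B$ contains no cocircuit, grouping the subset expansion of the Tutte polynomial by intersection with $B$ gives
$$T_M(X,Y)=\sum_{i=0}^3T_{M_i}(X,Y)+(2+Y)\,T_{M_4}(X,Y).$$
Define
$$s=\frac{a_4}{a_0+a_1+a_2+a_3}\le\frac14,\qquad Q=\frac{b_0+b_1+b_2+b_3}{b_4}\le4.$$

**Lemma 7.** *We have $s>1/5$ and $Q>3.1$. If $s\le7/31$, then $Q>3.5$. If $s\le49/232$, then $Q>3.8$.*

*Proof.* By Cauchy–Schwarz,
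$$\tau(M)\le\Big(\sum_{i=0}^3a_i\Big)^{1/2}\Big(\sum_{i=0}^3b_i\Big)^{1/2}+3\sqrt{a_4b_4}.$$
As $M$ is a counterexample, $(\sqrt Q+3\sqrt s)^2>(1+2s)(Q+4)$. Equivalently,
$$\Psi(s,Q):=4+2sQ-s-6\sqrt{sQ}<0 .$$
The function $\Psi$ is nonincreasing in each variable on $[0,\frac14]\times[0,4]$. It exceeds $0.01$ at each of the points $(\frac15,4)$, $(\frac14,3.1)$, $(\frac7{31},3.5)$ and $(\frac{49}{232},3.8)$. ∎

**Lemma 8.** *$M$ has no circuit or cocircuit of size four. If a 5-element circuit meets $B$ exactly in $e_1$, then $Q>3.5$. If another one meets $B$ exactly in $e_2$, then $Q>3.8$.*

*Proof.* Suppose a $d$-element circuit meets $B$ exactly in $e_1$, and put $c=1-2^{2-d}$. Apply Lemma 1 to $e_1$ in each of $M\backslash\{e_2,e_3\}$, $M/e_2\backslash e_3$ and $M/e_3\backslash e_2$. This gives
$$a_1\le ca_0,\qquad a_4\le ca_2,\qquad a_4\le ca_3 .$$
Together with $a_4\le a_1$, these yield $1/s\ge1+3/c$.

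For $d=5$ this says $s\le7/31$. A second such circuit at $e_2$ also gives $a_4\le ca_1$, and then $1/s\ge c^{-2}+3/c=232/49$. Lemma 7 gives both bounds on $Q$.

For $d=4$ we get $s\le1/5$, contrary to Lemma 7. A 4-element circuit meeting $B$ in two elements would give a second triangle meeting $B$, by symmetric difference. So no 4-element circuit meets a triangle. By Lemma 6 none meets a triad, and hence none exists. The statement for cocircuits is dual. ∎

## 5. Proof of Theorem A

By duality we may assume $M=M(G)$, where $G$ is a simple 2-connected graph on $n$ vertices. Each vertex star $\delta(v)$ is a cocircuit. So every vertex has degree 3 or degree at least 5. Call the latter vertices *large*.

Call the triangles and triads *cells*; they partition $E$. A cell $\delta(v)$ with $d(v)=3$ is a *star*, with centre $v$. Every end of an edge of a cell is large, except for the centre of a star.

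Give each vertex one unit of charge. A vertex of degree 3 sends it to its star. A large vertex $v$ sends $1/d(v)$ along each incident edge to the cell containing that edge. Let $\operatorname{ch}(B)$ be the charge received by $B$. Then
$$\sum_B\operatorname{ch}(B)=n. \tag{9}$$

For a forest $S$, put $X_B(S)=\max\{|S\cap B|,1\}$ if $B$ is a star, and $X_B(S)=|S\cap B|$ otherwise. Then $\sum_BX_B(S)$ is at most $|S|$ plus the number of isolated vertices of $(V(G),S)$. It is therefore at most $n$.

Let $m(B)$ be the mean of $X_B$ over all NBC sets, for an order in which $B$ comes last. Fix one order for all cells and apply Lemma 2 to each cell. We obtain
$$\sum_Bm(B)\le n. \tag{10}$$
We show that $m(B)>\operatorname{ch}(B)$ for every cell, contradicting (9) and (10).

When $B$ comes last, $I=S\cap B$ is NBC in $M|B$. By the decomposition behind (1), each such $I$ occurs for exactly $\alpha(M/I\backslash(B-I))$ NBC sets $S$.

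**Case 1: $B$ is a triangle.** The NBC sets of $M|B$ are the empty set, three singletons and two pairs. Hence
$$m(B)=\frac{a_1+a_2+a_3+4a_4}{\alpha(M)}=1+\frac{2a_4-a_0}{\alpha(M)},$$
where $\alpha(M)=a_0+a_1+a_2+a_3+2a_4\le6a_0$. Since $1/5<s\le a_4/(a_0+3a_4)$, we have $2a_4>a_0$, and so $m(B)>1$. If all three corners have degree at least 6, then $\operatorname{ch}(B)\le1$ and we are done.

Suppose the corner $v$ incident with $e_2$ and $e_3$ has degree 5. Deleting one of these two edges leaves the other in a cut of size four. Apply the dual of Lemma 1 to $e_3$ in $M/e_1\backslash e_2$, and to $e_2$ in $M\backslash\{e_1,e_3\}$. This gives
$$b_1\le\tfrac34b_4,\qquad b_0\le\tfrac34b_2 .$$
If a second corner, say the one opposite $e_2$, had degree 5, then also $b_2\le\frac34b_4$. We would get $Q\le\frac9{16}+\frac34+\frac34+1<3.1$, contrary to Lemma 7. Thus
$$\operatorname{ch}(B)\le\tfrac25+\tfrac26+\tfrac26=\tfrac{16}{15}.$$
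The bounds on $b_0$ and $b_1$ give $Q\le3.5$, so $s>7/31$ by Lemma 7. Hence $a_4>0.7a_0$, and $m(B)>1+0.4/6=16/15$.

**Case 2: $B$ is a triad.** Apply Section 4 to the triangle $B$ of $M^*$. In terms of $M$,
$$b_0=\alpha(M/B),\qquad b_i=\alpha\big(M\backslash e_i/(B-e_i)\big),\qquad b_4=\alpha(M\backslash B).$$
The set $B$ is independent, so all its subsets are NBC in $M|B$. The empty set occurs $b_4$ times. So does each singleton, because an element of $B$ is a coloop once the other two are deleted. The pairs occur $b_1$, $b_2$ and $b_3$ times, and $B$ itself occurs $b_0$ times. With $z=b_0/b_4$, the mean of $|S\cap B|$ is therefore
$$\frac{3+2Q+z}{4+Q}.$$
If $B$ is not a star, then $Q>3$ gives $m(B)>9/7>6/5\ge\operatorname{ch}(B)$.

Now let $B=\delta(v)$ be a star, with $e_i=vu_i$. Then
$$m(B)=1+\frac{Q+z}{4+Q},\qquad \operatorname{ch}(B)=1+\sum_{i=1}^3\frac1{d(u_i)} .$$
Here $b_4$ counts the acyclic orientations of $G-v$. For $i=1,2,3$, the number $b_i$ counts those with no directed path between the two neighbours of $v$ other than $u_i$. The number $b_0$ counts those with no directed path between any two neighbours of $v$.

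It follows that $b_1+b_2+b_3\le2b_4+b_0$, that is, $z\ge Q/2-1$. Therefore
$$m(B)-1\ge\frac{3Q-2}{2Q+8},$$
and the right side increases with $Q$. Each $\delta(u_i)$ is a circuit of $M^*$ meeting $B$ exactly in $e_i$. So Lemmas 7 and 8 give the following bounds.

| neighbours of degree 5 | $Q$ | $m(B)-1$ | $\operatorname{ch}(B)-1$ |
|---|---|---|---|
| none | $>3$ | $>1/2$ | $\le1/2$ |
| one | $>3.5$ | $>17/30$ | $\le16/30$ |
| two or three | $>3.8$ | $>47/78$ | $\le3/5$ |

In every case $m(B)>\operatorname{ch}(B)$. This contradiction proves Theorem A. ∎

**Remark.** Theorem A fails for general matroids, even simple and cosimple ones, by a construction similar to that of [1]. Truncate the direct sum of $7n$ triangles to rank $9n$. The result is simple and cosimple, with $\alpha\le6^{7n}$ and $\alpha^*\le8^{7n}$. It has
$$\tau\ge\binom{7n}{n,\,3n,\,3n}3^{6n}\ge\frac{7^{7n}}{(7n+1)^2}.$$
Since $48<49$, it violates (MW) for large $n$.

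## 6. Proof of Theorem B

A *network* is a two-terminal series–parallel graph. We use three auxiliary parameters of Noble and Royle [13, §3]:

- $\tau_2$ counts spanning forests with two components, one containing each terminal;
- $\alpha_2$ counts acyclic orientations with no directed path between the terminals;
- $\alpha_2^*$ counts orientations in which every edge lies on a directed cycle or on a directed path between the terminals.

Put
$$r=\frac{\tau_2}{\tau},\qquad a=\frac{\alpha-\alpha_2}{2\alpha},\qquad b=\frac{\alpha_2^*-\alpha^*}{2\alpha_2^*}.$$
Then $a,b\in[0,\frac12]$. A single edge has $\tau=r=1$, $\alpha=\alpha_2^*=2$ and $a=b=\frac12$.

The composition formulas of [13, §3] say that, under series connection, $r$ is additive, while $\tau$, $\alpha$, $a$, $\alpha^*$ and $(\alpha_2^*+\alpha^*)/2$ are multiplicative. Hence a series connection $H$ of networks $H_i$ has
$$\alpha_2^*(H)=\Big(2\prod_i(1-b_i)-\prod_i(1-2b_i)\Big)\prod_i\alpha_2^*(H_i). \tag{11}$$
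The bracket is nonincreasing in each $b_i$.

Interchanging series and parallel connections interchanges $\tau\leftrightarrow\tau_2$, $\alpha\leftrightarrow\alpha_2^*$ and $a\leftrightarrow b$ [13, §3]. So a series connection has $a\le\frac14$, and a parallel connection has $b\le\frac14$.

**Lemma 9.** *Let $\gamma=1.01$. Every network with $m\ge2$ edges satisfies*
$$\alpha\,\alpha_2^*\ge\tfrac85\,\gamma^{m-3}(\tau^2+\tau_2^2).$$

*Proof.* We use induction on $m$. The statement is invariant under the duality above. So assume the network is a series connection of $n$ single edges and $k$ parallel connections, with $n+k\ge2$. Define
$$h(n,k)=\begin{cases}2^{n+1}(3/4)^k,&n\ge1,\\ 2(3/4)^k-2^{-k},&n=0,\end{cases}\qquad D(n,k)=\inf_{r_1,\dots,r_k\ge0}\frac{\prod_i(1+r_i^2)}{1+(n+\sum_ir_i)^2}.$$
By (11) and the induction hypothesis, it suffices to prove
$$W(n,k):=h(n,k)\,(8/5)^{k-1}D(n,k)\ \ge\ \gamma^{\,n+3k-3}. \tag{12}$$

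For $k=0$ we have $W(2,0)=W(3,0)=1$, and $W(n+1,0)\ge\frac{20}{17}W(n,0)$ for $n\ge3$. So (12) holds.

Let $k\ge1$. Then $D(n,k)<1$: take all $r_i=0$ if $n\ge1$, and take $r_1=r_2=\frac12$ and the rest zero if $n=0$. The quotient has lower limit at least 1 as $\max_i r_i\to\infty$, so the infimum is attained.

At a minimum put $\rho=n+\sum_ir_i>0$. The logarithmic derivative with respect to $r_i$ is
$$\frac{2r_i}{1+r_i^2}-\frac{2\rho}{1+\rho^2}.$$
It is negative at $r_i=0$. So $0<r_i<\rho$ for all $i$, and its vanishing forces $r_i=1/\rho$. Therefore
$$\rho^2=n\rho+k,\qquad D(n,k)=(1+\rho^2)^{k-1}\rho^{-2k}.$$

Substituting $r_i=1/\rho$ in the definition of $D(n,k-1)$ gives
$$D(n,k)\ge(1-\rho^{-2}+\rho^{-4})\,D(n,k-1).$$
Also $h(n,k)\ge\frac34h(n,k-1)$. So whenever $\rho^2\ge6$,
$$W(n,k)\ge\tfrac{31}{30}\,W(n,k-1)\ge\gamma^3\,W(n,k-1).$$
It remains to check the eight pairs with $k\ge1$ and $\rho^2<6$.

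| $(n,k)$ | (0,2) | (0,3) | (0,4) | (0,5) | (1,1) | (1,2) | (1,3) | (2,1) |
|---|---|---|---|---|---|---|---|---|
| $W(n,k)\ge$ | 1.05 | 1.09 | 1.14 | 1.20 | 1.14 | 1.12 | 1.15 | 1.029 |
| $\gamma^{n+3k-3}\le$ | 1.04 | 1.07 | 1.10 | 1.13 | 1.01 | 1.05 | 1.08 | 1.021 |

This proves (12). ∎

Now let $G$ be as in Theorem B and let $e$ be an edge. Then $H=G-e$, with the ends of $e$ as terminals, is a network with $m-1\ge2$ edges [13, Lemma 3.1]. The formulas for parallel connection with a single edge give
$$\tau(G)=\tau(H)+\tau_2(H),\qquad \alpha(G)=2(1-a)\,\alpha(H),\qquad \alpha^*(G)=2(1-b)\,\alpha_2^*(H),$$
where $a$ and $b$ are the parameters of $H$. One of them is at most $\frac14$, so $(1-a)(1-b)\ge\frac38$. By Lemma 9,
$$\alpha(G)\alpha^*(G)\ge\tfrac{12}5\,\gamma^{m-4}\big(\tau(H)^2+\tau_2(H)^2\big)\ge\tfrac65\,\gamma^{m-4}\,\tau(G)^2 .\qquad∎$$
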